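\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{Elementary constructions of nonabelian Sidon sets\\ in the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of a group is an $S_k$-\textit{set} if no two $k$-letter words in its elements have the same product. Byrne and Tait proved that the largest $S_k$-set in $S_n$ has size $(n!)^{1/k+O(1/\log n)}$, using a construction over finite fields, the Egorychev--Falikman theorem on permanents, and primes in short intervals. We prove their theorem in a few lines, with none of these tools, by writing down an $S_k$-set of size $\lfloor n/k\rfloor!$. A second elementary construction determines the maximum up to a factor $O(\sqrt n)$ for every fixed $k$.
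\end{abstract}

\section{Introduction}

\subsection{Background}

A set of integers is a \textit{Sidon set} if a sum of two of its elements determines the summands up to order. Babai and S\'os \cite{BS} extended this notion to arbitrary groups. In a nonabelian group one may ask that a product determine the order of its factors as well, which leads to the following definition of Odlyzko and Smith \cite{OS}.

\begin{defn}
A subset $A$ of a group $\Gamma$ is an $S_k$-set if the map
$$A^k\to\Gamma,\qquad(\alpha_1,\ldots,\alpha_k)\mapsto\alpha_1\cdots\alpha_k$$
is injective. For finite $\Gamma$, the largest size of such a set is denoted by $M_k(\Gamma)$.
\end{defn}

Injectivity gives $M_k(\Gamma)\le|\Gamma|^{1/k}$. By adapting the finite-field construction of Bose and Chowla, Odlyzko and Smith found groups in which this has the right order of magnitude.

\begin{thm}[Odlyzko--Smith \cite{OS}]\label{thm:OS}
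If $k\ge2$ and $p\equiv1\pmod k$ is prime, then some group of order $k(p^k-1)$ has an $S_k$-set with $(p-1)/k$ elements.
\end{thm}

Byrne and Tait showed that the exponent $1/k$ is also correct for the symmetric group.

\begin{thm}[Byrne--Tait {\cite[Theorem 3]{BT}}]\label{thm:BT}
For every fixed $k$,
$$M_k(S_n)=(n!)^{1/k+O(1/\log n)}.$$
\end{thm}

Their argument is the only earlier proof known to us. It takes a group $\Gamma$ and a set $A$ from Theorem \ref{thm:OS}, and shows that the permutations $\pi$ of $\Gamma$ with $\pi(x)\in xA$ for all $x$ form an $S_k$-set. The number of these permutations is a permanent, which is estimated by the Egorychev--Falikman theorem. A theorem of Baker, Harman and Pintz on primes in arithmetic progressions in short intervals then extends the bound to all $n$.

\subsection{Results on Sidon sets}

Our first result replaces all three ingredients by one explicit family of permutations.

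\begin{thm}\label{thm:rows}
For all $n\ge k\ge1$,
$$\lfloor n/k\rfloor!\le M_k(S_n)\le(n!)^{1/k}.$$
In particular, $M_k(S_n)=(n!)^{1/k+O(1/\log n)}$.
\end{thm}

The idea is to arrange the points in $k$ rows and move the rows cyclically, applying an arbitrary permutation to the row that wraps around. In $k$ steps each row wraps around exactly once, so each row records one factor of the product.

This mechanism is familiar from wreath products. The elements $(a,0,\ldots,0;1)$ of $\mathbb Z_t^k\rtimes\mathbb Z_k$ generate the wrapped butterfly network \cite{ABR}, and the fact that $k$ of them fill the $k$ coordinates one at a time is used in the degree--diameter problem; see Bevan \cite{Bevan} and the references there. Our set is the same one with a symmetric group in place of $\mathbb Z_t$. What we add is the observation that it proves Theorem \ref{thm:BT}.

The error term in Theorem \ref{thm:BT} allows a gap exponential in $n$ between the lower and upper bounds, and Byrne and Tait ask for an improvement \cite[Section 8, question (3)]{BT}. A slightly longer argument makes the gap polynomial.

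\begin{thm}\label{thm:insert}
For all $n\ge k\ge1$,
$$M_k(S_n)\ge\prod_{j=1}^{\lfloor n/k\rfloor}(n-jk+1)\ge\frac{(n!)^{1/k}}{ke^{k-1}\,n^{(k-1)/(2k)}}.$$
\end{thm}

Here the permutations are built by repeatedly inserting a string of $k$ new points into the cycle notation. The insertion of one point at a time is the classical Chinese restaurant construction \cite[Section 3.1]{Pitman}.

Theorem \ref{thm:insert} has consequences for two related groups. Part (b) below gains a factor of order $\sqrt n$ over the bound $M_2(S_n\times S_n)\ge(n-1)!$ of \cite[Theorem 4]{BT}.

\begin{cor}\label{cor:other}
As $n\to\infty$ with $k$ fixed, we have
\begin{itemize}
\item[(a)] $M_k(A_n)=n^{O(1)}(n!)^{1/k}$;
\item[(b)] $M_2(S_n\times S_n)=\Omega(n!/\sqrt n)$.
\end{itemize}
\end{cor}

Section \ref{sec:rows} contains the whole proof of Theorem \ref{thm:rows}, and hence of Theorem \ref{thm:BT}. Section \ref{sec:insert} is independent of it. No proof below relies on a cited result.

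\section{Notation and definitions}

We write $[n]=\{1,\ldots,n\}$, and $S_n$ and $A_n$ for the symmetric and alternating groups on $[n]$. The group $S_0$ is trivial. Permutations are composed from right to left, so $(\alpha\beta)(x)=\alpha(\beta(x))$. Logarithms are natural.

\section{A construction using rows}\label{sec:rows}

\begin{proof}[Proof of Theorem \ref{thm:rows}]
The upper bound holds because the $|A|^k$ products from an $S_k$-set $A$ are distinct.

For the lower bound, put $m=\lfloor n/k\rfloor$. Since $km\le n$, it is enough to find an $S_k$-set of $m!$ permutations of $[k]\times[m]$. For $\sigma\in S_m$, define such a permutation by
$$\hat\sigma(i,x)=\begin{cases}(i+1,x)&\text{if }i<k,\\(1,\sigma(x))&\text{if }i=k.\end{cases}$$
Apply a product $\hat\sigma_1\cdots\hat\sigma_k$ to $(i,x)$. The rightmost $k-i$ factors move this point to $(k,x)$. The next factor, $\hat\sigma_i$, sends it to $(1,\sigma_i(x))$, and the remaining $i-1$ factors return it to row $i$. Therefore
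$$\hat\sigma_1\cdots\hat\sigma_k(i,x)=(i,\sigma_i(x))\qquad\text{for all }i\in[k],\ x\in[m].$$
So the product determines $\sigma_1,\ldots,\sigma_k$, and $\{\hat\sigma:\sigma\in S_m\}$ is an $S_k$-set of size $m!$.

Finally, the estimate $\log t!=t\log t+O(t)$ gives
$$\log m!=\frac nk\log n+O(n)=\left(\frac1k+O\left(\frac1{\log n}\right)\right)\log n!.\qedhere$$
\end{proof}

\section{A construction using insertion}\label{sec:insert}

\subsection{Proof of Theorem \ref{thm:insert}}

We first show how to add $k$ points.

\begin{lemma}\label{lem:step}
For all $n\ge0$ and $k\ge1$, we have $M_k(S_{n+k})\ge(n+1)M_k(S_n)$.
\end{lemma}

\begin{proof}
Regard $S_n$ as the subgroup of $S_{n+k}$ fixing $n+1,\ldots,n+k$, and let $B\subseteq S_n$ be an $S_k$-set. The cycle $\tau=(n+1\ \ n+2\ \cdots\ n+k)$ commutes with $S_n$ and satisfies $\tau^k=1$. For $j\in[k]$, let $T_j$ consist of the identity and the $n$ transpositions $(x\ \ n+j)$ with $x\in[n]$. Note that an element of $T_j$ is determined by the image of $n+j$. Put
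$$A=\{t\beta\tau:t\in T_1,\ \beta\in B\}.$$

Consider a product $\pi=(t_1\beta_1\tau)\cdots(t_k\beta_k\tau)$ with $t_j\in T_1$ and $\beta_j\in B$. Let $\gamma_j=\beta_1\cdots\beta_{j-1}\tau^{j-1}$. This permutation preserves $[n]$ and sends $n+1$ to $n+j$, so $u_j:=\gamma_jt_j\gamma_j^{-1}$ lies in $T_j$. Moving all the factors $\beta_j\tau$ to the right gives
$$\pi=u_1\cdots u_k\,\beta_1\cdots\beta_k.$$

We now recover every $t_j$ and $\beta_j$ from $\pi$. All factors to the right of $u_j$ fix $n+j$, so
$$u_j(n+j)=(u_1\cdots u_{j-1})^{-1}\pi(n+j).$$
Thus $\pi$ determines $u_1,\ldots,u_k$ in turn, and hence also $\beta_1\cdots\beta_k$. As $B$ is an $S_k$-set, this determines each $\beta_j$, then each $\gamma_j$, and then each $t_j=\gamma_j^{-1}u_j\gamma_j$. It follows that $A$ is an $S_k$-set of size $(n+1)|B|$.
\end{proof}

Write $n=mk+r$ with $0\le r<k$, and let $a_s=r+sk+1$ for $0\le s<m$. Starting from $M_k(S_r)\ge1$, we apply Lemma \ref{lem:step} $m$ times and obtain
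$$M_k(S_n)\ge L:=a_0a_1\cdots a_{m-1}.$$
This is the first inequality of the theorem. For the second, $a_0\ge1$ and $a_s\ge sk$ give $\sum_s1/a_s\le2+(\log n)/k$. Using $a_s+i\le a_se^{i/a_s}$, we find
$$n!=r!\prod_{s=0}^{m-1}\prod_{i=0}^{k-1}(a_s+i)\le r!\,L^k\exp\left(\binom k2\sum_{s=0}^{m-1}\frac1{a_s}\right)\le k^ke^{k(k-1)}n^{(k-1)/2}L^k.$$
Taking $k$th roots completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:other}}

(a) Multiplying each odd permutation of $[n-2]$ by the transposition $(n-1\ \ n)$, and leaving the even ones unchanged, embeds $S_{n-2}$ as a subgroup of $A_n$. Hence
$$M_k(S_{n-2})\le M_k(A_n)\le(n!)^{1/k},$$
and the claim follows from Theorem \ref{thm:insert} and $(n-2)!\ge n!/n^2$.

(b) As observed in \cite{BT}, a Cartesian product of $S_k$-sets is an $S_k$-set, since the factors can be recovered in each coordinate separately. Theorem \ref{thm:insert} therefore gives
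$$M_2(S_n\times S_n)\ge M_2(S_n)^2\ge\frac{n!}{4e^2\sqrt n}$$
for $n\ge2$. \qed

\section{Concluding remarks}

In Section \ref{sec:rows} one may restrict $\sigma$ to any subgroup $G\le S_m$. The resulting $S_k$-set lies in the wreath product $\Gamma=G\wr\mathbb Z_k$, which has order $k|G|^k$. Thus for every finite group $G$,
$$M_k(\Gamma)\ge|G|=(|\Gamma|/k)^{1/k}.$$
Relative to the order of the group, this is about $k$ times the size of the sets in Theorem \ref{thm:OS}, and it needs no primality condition.

Two questions remain.
\begin{itemize}
\item[(1)] Is $M_k(S_n)=\Theta((n!)^{1/k})$ for each fixed $k\ge2$? For $k=2$, Theorem \ref{thm:insert} falls short of this by a factor of order $n^{1/4}$.
\item[(2)] Is $M_2(S_n\times S_n)=\Theta(n!)$?
\end{itemize}

\end{document}
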